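\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\lang}{\langle\!\langle}
\newcommand{\rang}{\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Coherent fluctuations of noisy fermions]{Universality of coherent
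fluctuations in a noisy, boundary driven lattice of free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study free fermions that move in a fluctuating potential and are in contact
with particle reservoirs at the boundary. The static Hamiltonian may be
periodic, quasiperiodic or random, and the noise has an arbitrary fixed
strength. The two point function is a random matrix $G$. We prove that, under
diffusive scaling and in any dimension, all joint moments of $G$ and of
macroscopic diagonal matrices converge to deterministic limits. These depend on
the bulk dynamics only through a diffusion matrix, and they solve the moment
equations of the quantum symmetric simple exclusion process. For the stationary
state of a chain we compute all the limits. The loops of coherences are the free
cumulants known for that process, and the mutual information between two
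intervals obeys a volume law.
\end{abstract}

\maketitle

\section{Introduction}

A current flowing through a small conductor builds up quantum coherences between
distant points. They do not enter Fick's law, but they determine the entropy of
the conductor and the correlations between its parts. When the particles move in
a noisy potential the coherences are random. Their phases average out, so one
has to study their fluctuations. In classical diffusive systems large scale
fluctuations are expected to depend on the dynamics only through transport
coefficients. It is natural to ask whether the same holds for coherences.

One model has been solved. In the quantum symmetric simple exclusion process
(QSSEP) fermions hop with amplitudes that are independent complex white noises.
Bernard and Jin \cite{BJ19,BJ21} computed the stationary expectations of the
loops $G_{x_1x_2}G_{x_2x_3}\cdots G_{x_px_1}$ of its two point function, and
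Biane \cite{Bia} identified them as free cumulants. The time evolution of the
loops was obtained in \cite{HB} and the entanglement entropy in \cite{BH}.

The QSSEP has no static Hamiltonian, and its law is invariant under a change of
phase at each site. It has been proposed that it nevertheless describes the
coherent fluctuations of general noisy diffusive conductors \cite{Ber,HB}. The
derivations known to us require strong noise. In \cite{BBJ} the process is
obtained from the XX chain in a fluctuating potential by sending the strength of
the noise to infinity at a fixed number of sites. In \cite{CRD} it is argued,
again for strong noise and with numerical support, that a large class of noisy
chains behaves in the same way. The rigorous results of \cite{KS,Sch,STZ} hold at
fixed noise, but they concern the mean of the two point function.

Here we prove the proposed universality for lattice fermions with a static
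Hamiltonian and an on-site white noise of any fixed strength. We obtain the limit
of loops of every length, summed against macroscopic test functions. As far as we
know this is the first such result at fixed noise, even for the XX chain. The
method comes from the work of Komorowski, Lebowitz and Olla \cite{KLO} on heat
flow in a classical harmonic chain with random velocity flips.

\subsection{Description of the model}

Let $\cO\subset\mathbb R^d$, $d\ge1$, be a bounded connected open set with smooth
boundary, and let $\Lambda_n=\{x\in\Z^d: x/n\in\cO\}$. We denote by
$\partial\Lambda_n$ the set of sites of $\Lambda_n$ with a nearest neighbour
outside $\Lambda_n$. A function $\vp$ on $\bar\cO$ is identified with the diagonal
matrix $\mathrm{diag}(\vp(x/n))_{x\in\Lambda_n}$, and $e_x$ is the projection on
the site $x$.

Let $(\Omega,\mathbf P)$ be a probability space with an ergodic, measure
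preserving action $(\mathsf t_z)$ of $\Z^d$. A random kernel $B$ on $\Z^d$ is
\emph{stationary} if $B_{x+z,y+z}(\omega)=B_{xy}(\mathsf t_z\omega)$. The one
particle Hamiltonian is a stationary Hermitian kernel $h$ such that, for some
constants $c_0,C_0,r>0$,
\begin{equation}\label{hyp}
|h_{xy}|\le C_0,\qquad h_{xy}=0\ \text{ if }|x-y|>r,\qquad
|h_{xy}|\ge c_0\ \text{ if }|x-y|=1 .
\end{equation}
Its restriction to $\Lambda_n$ is also denoted by $h$. Examples are the XX chain
and the lattice laplacian with a bounded periodic, quasiperiodic or i.i.d.\
potential.

Fix $\gamma,\tilde\gamma>0$ and a smooth $\rho:\bar\cO\to[0,1]$. The fermions
evolve with the Hamiltonian
$\sum h_{xy}c_x^*c_y+\sqrt\gamma\sum\dot\beta_x(t)c_x^*c_x$, where the $\beta_x$
are independent standard Brownian motions. At each $x\in\partial\Lambda_n$ the
Lindblad operators $c_x^*$ and $c_x$ act with rates $\tilde\gamma\rho(x/n)$ and
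$\tilde\gamma(1-\rho(x/n))$. For a given realization of the noise the matrix
$G_{xy}=\langle c_y^*c_x\rangle$ solves the Stratonovich equation
\begin{equation}\label{sde}
\dd G=\Big(-\ii[h,G]-\tfrac12\{\Gamma,G\}+\Gamma\rho\Big)\dd t
-\ii\sqrt\gamma\sum_{x\in\Lambda_n}[e_x,G]\circ\dd\beta_x ,
\end{equation}
where $\Gamma=\tilde\gamma\sum_{x\in\partial\Lambda_n}e_x$. We take \eqref{sde} as
the definition of the model. It defines a Feller process on the compact set
$\{0\le G\le1\}$, so stationary laws exist. The symbol $\E$ refers to the noise
and the initial data, with $\omega$ fixed.

The dynamics preserves quasi-free states, and such a state is determined by $G$.
The von Neumann entropy of a region $I\subset\cO$ is then $S(I)=\tr s(G_I)$. Here
$G_I$ is the restriction of $G$ to the sites with $x/n\in I$, and
$s(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$.

\subsection{Main results}

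For $\vp_1,\dots,\vp_p\in C(\bar\cO)$ define the random moments
\begin{equation}\label{mom}
\fm^n_t(\vp_1,\dots,\vp_p)=n^{-d}\tr\big(G\vp_1G\vp_2\cdots G\vp_p\big),
\qquad G=G(n^2t).
\end{equation}
These are the loops of $G$ summed against test functions.

A \emph{moment family} is a sequence of cyclically invariant multilinear forms
$\fm(\vp_1,\dots,\vp_p)$, $p\ge1$, on $C(\bar\cO)$ with
\begin{equation}\label{L1}
|\fm(\vp_1,\dots,\vp_p)|\le\|\vp_1\|_\infty\cdots\|\vp_{p-1}\|_\infty\|\vp_p\|_{L^1}.
\end{equation}
We can then write
$\fm(\vp_1,\dots,\vp_p)=\int_\cO m[\vp_1,\dots,\vp_{p-1}]\,\vp_p\,\dd u$ with a
bounded function $m[\vp_1,\dots,\vp_{p-1}]$. For $p=1$ this function is the
particle density.

Let $D$ be the positive definite matrix defined in \eqref{D} below. It depends
only on $\gamma$ and on the law of $h$. Put $\cD=\nabla\cdot D\nabla$, and let
$\mathcal C_0$ be the space of smooth functions on $\bar\cO$ that vanish on
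$\partial\cO$. The macroscopic equations, understood in time integrated form, are
\begin{equation}\label{hier}
\frac{\dd}{\dd t}\fm_t(\vp_1,\dots,\vp_p)
=\sum_{k=1}^p\fm_t(\vp_1,\dots,\cD\vp_k,\dots,\vp_p)+\fs_t(\vp_1,\dots,\vp_p)
\end{equation}
for $\vp_k\in\mathcal C_0$. Here
$\fs_t(\vp)=\int_\cO(\vp\,\cD\rho-\rho\,\cD\vp)\dd u$, which depends only on the
boundary values of $\rho$. For $p\ge2$, with indices read cyclically,
\begin{multline}\label{source}
\fs_t(\vp_1,\dots,\vp_p)=2\sum_{k<l}\int_\cO(\nabla\vp_k\cdot D\nabla\vp_l)\\
\times m_t[\vp_{k+1},\dots,\vp_{l-1}]\;m_t[\vp_{l+1},\dots,\vp_{k-1}]\,\dd u .
\end{multline}

For $p=1$ this is the heat equation with Dirichlet data $\rho$. The equations with
$p\ge2$ are the moment form of those of the QSSEP \cite{HB}. Indeed, for that
process It\^o's formula gives the discrete version of \eqref{hier} directly in
the bulk, with a product of diagonal entries at two neighbouring sites in place
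of the product in \eqref{source}.

\begin{theorem}\label{main}
The following holds for $\mathbf P$-almost every $\omega$.
\begin{enumerate}
\item[(i)] Suppose that all the moments $\fm_0^n$ converge in probability to a
deterministic moment family $\fm_0$. Then for every $t\ge0$ all the moments
$\fm^n_t$ converge in probability to $\fm_t$, the unique solution of \eqref{hier}
among moment families that starts from $\fm_0$.
\item[(ii)] Suppose that $G$ is distributed according to a stationary law. Then
all the moments converge in probability to the unique time independent moment
family $\fm$ that solves \eqref{hier}.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:conv}. Part (i) applies, for example, to
$G(0)=\rho_0$ with $\rho_0:\bar\cO\to[0,1]$ continuous.

Our second result describes the stationary state of a chain, $\cO=(0,1)$. Suppose
that $\rho$ equals $\rho_-$ near $0$ and $\rho_+$ near $1$. The substitution
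$G=\rho_-+(\rho_+-\rho_-)\hat G$ reduces the problem to $\rho_-=0$, $\rho_+=1$.
Define functions $g_p$ recursively by
\begin{equation}\label{gp}
\sum_{\pi}\ \prod_{V\in\pi}g_{|V|}\big((u_k)_{k\in V}\big)=\min(u_1,\dots,u_p),
\end{equation}
where $\pi$ runs over the non-crossing partitions of $\{1,\dots,p\}$. Thus $g_p$
is the free cumulant of $1_{[0,u_1]},\dots,1_{[0,u_p]}$ with respect to the
Lebesgue measure on $[0,1]$. For instance $g_2(u,v)=\min(u,v)-uv$. These are the
stationary loop functions of the QSSEP \cite{BJ21,Bia}.

For a small continuous function $\Phi$ with values in complex $q\times q$
matrices put
\begin{equation}\label{gen}
\cF(\Phi)=\sum_{p\ge1}\frac{(-1)^{p-1}}p\sum_{i_1,\dots,i_p}
\fm(\Phi_{i_1i_2},\Phi_{i_2i_3},\dots,\Phi_{i_pi_1}).
\end{equation}
If $q$ is allowed to vary, this series determines all the moments.

\begin{theorem}\label{chain}
Let $\cO=(0,1)$, $\rho_-=0$ and $\rho_+=1$. The stationary limit $\fm$ does not
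depend on $h$, $\gamma$ or $\tilde\gamma$. It is given by
\begin{equation}\label{DLS}
\cF(\Phi)=\int_0^1\tr\big[\log(1+\Phi f)-\log f'\big]\dd u,
\end{equation}
where the matrix valued function $f$ is the solution close to $f(u)=u$ of
\begin{equation}\label{ODE}
f''=f'(1+\Phi f)^{-1}\Phi f',\qquad f(0)=0,\quad f(1)=1 .
\end{equation}
If $\vp_1,\dots,\vp_p$ have pairwise disjoint supports, then
\begin{equation}\label{loops}
\fm(\vp_1,\dots,\vp_p)=\int_{[0,1]^p}g_p(u_1,\dots,u_p)\prod_{k=1}^p\vp_k(u_k)\,\dd u_k .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
In the stationary state of the chain, for every finite union of intervals $I$,
the entropy $S(I)/n$ converges in probability to a constant that depends only on
$I$ and $\rho_\pm$. For disjoint intervals $I,I'$ of positive length
\begin{equation}\label{MI}
\lim_{n\to\infty}\frac{S(I)+S(I')-S(I\cup I')}n
\ge4(\rho_+-\rho_-)^2\int_I\int_{I'}g_2(u,v)\,\dd u\,\dd v .
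\end{equation}
For $\rho_-=0$, $\rho_+=1$ the empirical spectral distribution of $G$ converges
weakly, in probability, to the law on $(0,1)$ with density
\begin{equation}\label{spec}
\frac1{\lambda(1-\lambda)}\Big[\pi^2+\log^2\frac{1-\lambda}\lambda\Big]^{-1}.
\end{equation}
\end{corollary}

Both results are proved in Section \ref{sec:chain}. The law \eqref{spec} was found
for the QSSEP in \cite{BH}. A volume law for the mutual information of current
carrying free fermions was predicted by Gullans and Huse \cite{GH}.

\subsection{About the proof}

In \cite{KLO} the noise acts only on the signs of the velocities. The covariance
matrix satisfies a closed equation. The part of that matrix which the noise does
not damp, namely the temperature profile, is controlled through its commutator
with the harmonic operator \cite[Section 6 and Proposition 7.1]{KLO}; see also
\cite{BLL}. This gives an $H^1$ bound and then local equilibrium. A
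fluctuation-dissipation decomposition of the current identifies the limit.

In \eqref{sde} the noise damps only the off-diagonal entries, and the same
commutator argument controls the gradient of the diagonal (Lemma \ref{comm}). In
Section \ref{sec:fd} we use it to correct the test functions in \eqref{mom}.
It\^o's formula for the corrected moments then contains products of entries of
matrices $M=G\vp G\cdots G$ near the diagonal. We must show that such a matrix
looks locally like a deterministic multiple of the identity.

This is the main difficulty. The total off-diagonal mass of $M$ is of the same
order as its diagonal mass, so it cannot be shown to be small. What is true is
that it spreads away from the diagonal. To prove this, in Section \ref{sec:loc},
we apply the commutator argument one level higher, to the covariance of the
entries of $M$. That covariance is a positive operator on a space of dimension
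$O(n^{2d})$. Its entropy is therefore $O(\log n)$, while the time available is of
order $n^2$. Hence it almost commutes with the noise, and then also with the
Hamiltonian.

The correctors of Section \ref{sec:fd} follow the usual method of stochastic
homogenization \cite{PV}. The division of local equilibrium into a microscopic
and a macroscopic step follows \cite{GPV}.

\section{Some preliminaries and notation}

\subsection{Some notation}

For matrices indexed by $\Lambda_n$ we write $\tau=n^{-d}\tr$,
$\langle B,B'\rangle=\tau(B^*B')$ and $\|B\|_2^2=\langle B,B\rangle$. The operator
norm is $\|B\|$. Constants $C$ do not depend on $n$. We denote by $PB$ the diagonal
part of $B$ and put $Q=1-P$. A diagonal matrix is also regarded as a step function
on $\mathbb R^d$, equal to zero on the cells of the sites outside $\Lambda_n$.
Since $[PK,B]_{zz}=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
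n^{-d}\sum_z|[K,B]_{zz}|^2\le4\|B\|^2\|QK\|_2^2 .
\end{equation}

\subsection{The dynamics of the means}

Define
\[
AB=\ii[h,B],\qquad \cL_0=A-\gamma Q,\qquad
\cL B=\cL_0B-\tfrac12\{\Gamma,B\},\qquad \cL_1B=\cL_0B-\tfrac12B\Gamma .
\]
The operator $A$ is antisymmetric and bounded uniformly in $n$, and $PAP=0$. Hence
each of $\mathcal M=\cL_0,\cL_0^*,\cL,\cL_1$ satisfies
$\re\langle B,\mathcal MB\rangle\le-\gamma\|QB\|_2^2$, and so
\begin{equation}\label{diss}
2\gamma\int_0^\infty\|Qe^{s\mathcal M}B\|_2^2\,\dd s\le\|B\|_2^2 .
\end{equation}

\begin{lemma}\label{comm}
For every matrix $B$, and for $\mathcal M=\cL$ or $\cL_0^*$,
\[
n^{-d}\sum_{\substack{x,y\in\Lambda_n\\|x-y|=1}}|B_{xx}-B_{yy}|^2
\le C\big(\|Q\mathcal MB\|_2^2+\|QB\|_2^2\big).
\]
\end{lemma}

\begin{proof}
We have $(APB)_{xy}=\ii h_{xy}(B_{yy}-B_{xx})$ and
$Q\mathcal MB=\pm APB+Q\mathcal MQB$. Now use \eqref{hyp}.
\end{proof}

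\subsection{Comparison with the isolated system}

Let $T_s$ be the contraction that solves
\[
\dd T=-(\ii h+\tfrac12\Gamma)T\,\dd s-\ii\sqrt\gamma\sum_xe_xT\circ\dd\beta_x,
\qquad T_0=1,
\]
and let $U_s$ be the unitary solution of the same equation with $\Gamma=0$. By
It\^o's formula
\begin{equation}\label{semi}
\begin{aligned}
\E\,T_s^*BT_s&=e^{s\cL}B,&\qquad\E\,U_s^*BT_s&=e^{s\cL_1}B,\\
\E\,U_s^*BU_s&=e^{s\cL_0}B,&\E\,U_sBU_s^*&=e^{s\cL_0^*}B .
\end{aligned}
\end{equation}
Variation of constants gives
\begin{equation}\label{duh}
G(s)=T_sG(0)T_s^*+W_s,\qquad 0\le W_s\le1-T_sT_s^* .
\end{equation}
The upper bound holds because $W_s$ increases with $\rho$, and $G\equiv1$ is a
solution when $\rho\equiv1$.

A \emph{word} is a process $M=G\psi_1G\cdots\psi_{q-1}G$, $q\ge1$, with smooth
$\psi_k$ and $\|\psi_k\|_\infty\le1$.

\begin{lemma}\label{freeze}
For every word $M$,
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\ \sup_{G(0)}\ \sup_{s\le\eps n^2}
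\E\|M(s)-U_sM(0)U_s^*\|_2^2=0 .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be smooth. Take $\mathcal M=\cL_0$, or take $\mathcal M=\cL_1$ and $\psi$
compactly supported in $\cO$. For large $n$ we have $\mathcal M\psi=A\psi$, which
is off-diagonal and has norm $O(1/n)$. So $B_s=e^{s\mathcal M}\psi-\psi$ satisfies
\[
\tfrac12\tfrac{\dd}{\dd s}\|B_s\|_2^2
\le-\gamma\|QB_s\|_2^2+\|QB_s\|_2\|A\psi\|_2\le C_\psi n^{-2},
\]
and $\|B_s\|_2\le C_\psi\sqrt\eps$ for $s\le\eps n^2$. With $\mathcal M=\cL_0$ this
gives
\[
\E\|U_s\psi U_s^*-\psi\|_2^2=2\re\langle\psi,\psi-e^{s\cL_0}\psi\rangle
\le C_\psi\sqrt\eps .
\]
With $\mathcal M=\cL_1$, since $e^{s\cL_1}$ is a contraction, it gives
\[
\E\|T_s-U_s\|_2^2\le2\re\tau(1-e^{s\cL_1}1)\le C\|1-\psi\|_2+C_\psi\sqrt\eps .
\]
The first term on the right can be made arbitrarily small by the choice of $\psi$.
By \eqref{duh}, $\|W_s\|_2^2\le\tau(U_sU_s^*-T_sT_s^*)\le C\|T_s-U_s\|_2$. Thus the
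lemma holds for $M=G$. For a general word we replace the factors one at a time;
all of them have operator norm at most one.
\end{proof}

\subsection{The diffusion matrix}

Let $\cH$ be the real Hilbert space of stationary Hermitian kernels with
$\mathbf E\sum_y|B_{0y}|^2<\infty$, with the scalar product
$(B,B')=\mathbf E(BB')_{00}$. The operators $P$, $Q$ and $A$ act on $\cH$, and $A$
is bounded and antisymmetric. The currents $(J_i)_{xy}=\ii h_{xy}(y_i-x_i)$ belong
to $Q\cH$. The subspace
\[
\mathcal Y=\{\xi\in Q\cH:\ PA\xi=0\}
\]
is the orthogonal complement of $AP\cH$ in $Q\cH$. By the Lax--Milgram lemma there
is a unique $\xi_i\in\mathcal Y$ with $(\zeta,(\gamma-A)\xi_i)=(\zeta,J_i)$ for all
$\zeta\in\mathcal Y$. Equivalently,
\begin{equation}\label{cell}
\gamma\xi_i-A\xi_i-J_i\in\overline{AP\cH}.
\end{equation}
We define
\begin{equation}\label{D}
D_{ij}=\gamma(\xi_i,\xi_j)=\tfrac12\big[(J_i,\xi_j)+(J_j,\xi_i)\big].
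\end{equation}

This matrix is positive definite. Indeed, if $a\cdot Da=0$, then
$\sum a_iJ_i\in\overline{AP\cH}$. Let $y$ be the $i$-th unit vector. The continuous
functional $B\mapsto\mathbf E[B_{0y}/(\ii h_{0y})]$ vanishes on $AP\cH$ and equals
$a_i$ on $\sum a_jJ_j$. Hence $a=0$. For a deterministic $h$ we have
$\xi_i=J_i/\gamma$ and $D_{ij}=\gamma^{-1}\sum_y|h_{0y}|^2y_iy_j$.

Fix bounded, finite range kernels $\xi_i^{(\ell)}\in Q\cH$ that converge to $\xi_i$
as $\ell\to\infty$. Let $B$ be a stationary kernel of finite range with square
integrable entries. For $\psi\in C(\bar\cO)$ we denote by $\psi B$ the matrix
$\psi(x/n)B_{xy}$ on $\Lambda_n$. By the ergodic theorem, almost surely, for all
such $\psi$,
\begin{equation}\label{erg}
\|\psi B\|_2^2\to\int_\cO|\psi|^2\dd u\ \mathbf E\sum_y|B_{0y}|^2,\qquad
P(\psi B)\rightharpoonup\psi\,\mathbf EB_{00}\ \text{ in }L^2 .
\end{equation}
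We use this for countably many kernels only. From now on $\omega$ is fixed outside
the corresponding null set.

\section{Fluctuation-dissipation relations}\label{sec:fd}

For a real $\vp\in\mathcal C_0$ define the corrected test matrix
\begin{equation}\label{K}
K^\vp=(1-n^2\cL)^{-1}(\vp-\cD\vp).
\end{equation}
By \eqref{semi} it is Hermitian and $\|K^\vp\|\le\|\vp-\cD\vp\|_\infty$. Also
\begin{equation}\label{LK}
n^2\cL K^\vp=\cD\vp+(K^\vp-\vp).
\end{equation}

\begin{proposition}\label{fd}
As $n\to\infty$ we have $\|K^\vp-\vp\|_2\to0$ and
$n\|\Gamma^{1/2}K^\vp\|_2\to0$. Moreover,
\begin{equation}\label{grad}
\lim_{\ell\to\infty}\limsup_{n\to\infty}
\Big\|nQK^\vp-\sum_i\partial_i\vp\;\xi_i^{(\ell)}\Big\|_2=0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix a rational $\eps\in(0,1)$. Choose $\tilde\vp\in C_c^\infty(\cO)$ with
$\|\vp-\tilde\vp\|_{H^1}\le\eps$. Let $\hat\xi_i$ be the truncation of $\xi_i$ to a
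finite range, at least $r$, such that $\|\hat\xi_i-\xi_i\|_\cH\le\eps$. The kernel
$PA\xi_i$ involves only entries of range at most $r$. Hence $PA\hat\xi_i=0$, and
similarly $(J_j,\hat\xi_i)=(J_j,\xi_i)$. By \eqref{cell} there is $b_i\in P\cH$ with
\begin{equation}\label{approx}
\|J_i+Ab_i+A\hat\xi_i-\gamma\hat\xi_i\|_\cH\le C\eps .
\end{equation}
Put
\[
\tilde K=\tilde\vp+\frac1n\sum_i\partial_i\tilde\vp\,(b_i+\hat\xi_i).
\]
For large $n$ this matrix is supported away from the boundary, so
\[
\cL\tilde K=A\tilde\vp+\frac1n\sum_i\Big[(A\partial_i\tilde\vp)(b_i+\hat\xi_i)
+\partial_i\tilde\vp\,(Ab_i+A\hat\xi_i-\gamma\hat\xi_i)\Big].
\]
For smooth $\psi$ we have $nA\psi=\sum_j\partial_j\psi\,J_j+O(1/n)$ in operator
norm. Therefore \eqref{approx} and \eqref{erg} give
\begin{equation}\label{Qres}
\limsup_n n\|Q\cL\tilde K\|_2\le C\eps,
\end{equation}
with $C$ independent of $\eps$. Only the product
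$(A\partial_i\tilde\vp)\hat\xi_i$ contributes to the diagonal. By \eqref{erg} and
\eqref{D},
\begin{equation}\label{Pres}
n^2P\cL\tilde K=\sum_{i,j}\partial_i\partial_j\tilde\vp\,P(J_j\hat\xi_i)+O(1/n)
\rightharpoonup\cD\tilde\vp\quad\text{in }L^2 .
\end{equation}

Let $E=K^\vp-\tilde K$ and $F=(1-n^2\cL)E$. By \eqref{Qres} and \eqref{Pres},
\begin{equation}\label{F}
\limsup_n n^{-1}\|QF\|_2\le C\eps,\qquad
PF\rightharpoonup(1-\cD)(\vp-\tilde\vp)\quad\text{in }L^2 .
\end{equation}
The energy identity reads
\[
a_n^2:=\|E\|_2^2+\gamma n^2\|QE\|_2^2
+\frac{n^2}2\big(\|\Gamma^{1/2}E\|_2^2+\|E\Gamma^{1/2}\|_2^2\big)
=\re\langle E,F\rangle .
\]
It implies $a_n^2\le Ca_n(\|PF\|_2+n^{-1}\|QF\|_2)$, so $a_n$ is bounded. Pass to a
subsequence along which $a_n\to a=\limsup a_n$.

Since $Q\cL E=n^{-2}(QE-QF)$, Lemma \ref{comm} bounds the discrete gradient of $PE$
inside $\Lambda_n$. The bonds that leave $\Lambda_n$ are controlled by the term
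with $\Gamma$. Thus, setting $E_{xx}=0$ outside $\Lambda_n$,
\[
\limsup_n n^{2-d}\sum_{\substack{x,y\in\Z^d\\|x-y|=1}}|E_{xx}-E_{yy}|^2\le C(a+\eps)^2 .
\]
By the discrete Rellich theorem, along a further subsequence $PE$ converges in
$L^2(\mathbb R^d)$ to a function $v\in H^1(\mathbb R^d)$. It vanishes outside $\cO$,
so $v\in H^1_0(\cO)$, and $\|v\|_{H^1}\le C(a+\eps)$. The energy identity and
\eqref{F} now give
\[
a^2\le\Big|\int_\cO\bar v\,(1-\cD)(\vp-\tilde\vp)\,\dd u\Big|+Ca\eps
\le C\eps(a+\eps).
\]
Hence $a\le C\eps$. We have $\|\tilde K-\tilde\vp\|_2=O(1/n)$, $\Gamma\tilde K=0$ and
$nQ\tilde K=\sum_i\partial_i\tilde\vp\,\hat\xi_i$. All three claims follow from
\eqref{erg} on letting $\eps\to0$.
\end{proof}

\section{Local equilibrium}\label{sec:loc}

The purpose of this section is to prove the following result. Entries with an
index outside $\Lambda_n$ are set equal to zero.

\begin{proposition}\label{loceq}
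Let $M$ be a word and let $t_*>0$. Suppose that there is a bounded, deterministic,
measurable function $m(t,u)$ such that
\[
\tau\big(M(n^2t)\chi\big)\to\int_\cO m(t,u)\chi(u)\,\dd u
\]
in probability, for all $t\le t_*$ and $\chi\in C(\bar\cO)$. Then, for every
$k\in\Z^d$,
\[
\lim_{n\to\infty}\int_0^{t_*}\!\!\int_\cO
\E\big|M_{[nu]+k,[nu]}(n^2t)-\delta_{k,0}\,m(t,u)\big|^2\dd u\,\dd t=0 .
\]
\end{proposition}

We first prove two lemmas on the isolated system. Fix $\eps>0$ and put
$L=\eps n^2$. For a deterministic matrix $B(0)$ with $\|B(0)\|\le1$ let
$B(s)=U_sB(0)U_s^*$. For a process $X$ write
\[
\lang X\rang=\frac1L\int_0^L\E X(s)\,\dd s .
\]
All limits in the two lemmas are uniform in $B(0)$.

\subsection{The covariance matrix of the entries}

\begin{lemma}\label{one}
For every $k\ne0$, as $n\to\infty$,
\begin{equation}\label{oneb}
n^{-d}\sum_x\lang|B_{x+k,x}|^2\rang\to0,\qquad
n^{-d}\sum_{\substack{x,y\in\Lambda_n\\|x-y|=1}}\lang|B_{xx}-B_{yy}|^2\rang\to0 .
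\end{equation}
\end{lemma}

\begin{proof}
Regard $B$ as a vector $|B\rangle=\sum B_{xy}|x,y\rangle$ in
$\ell^2(\Lambda_n\times\Lambda_n)$. We write $\Tr$, $\|\cdot\|_{\Tr}$ and
$\|\cdot\|_{\rm HS}$ for the trace, the trace norm and the Hilbert--Schmidt norm of
operators on this space. The operators $H=[h,\cdot\,]$ and $V_z=[e_z,\cdot\,]$ are
self-adjoint on it. The covariance $\sigma_s=n^{-d}\,\E|B(s)\rangle\langle B(s)|$
has trace at most $C$ and solves the closed equation
\[
\dot\sigma_s=\mathbb L\sigma_s,\qquad
\mathbb L\sigma=-\ii[H,\sigma]-\frac\gamma2\sum_z[V_z,[V_z,\sigma]] .
\]
Since $\sum_zV_z^2\le2$, the map $\mathbb L$ is bounded in trace norm uniformly in
$n$. Put
\[
\sigma=\frac1L\int_0^L\sigma_s\,\dd s+n^{-3d}\,\mathrm{Id}.
\]
Then $\Tr\sigma\le C$, $\|\log\sigma\|\le C\log n$ and
$\|\mathbb L\sigma\|_{\Tr}\le C/L$.

\emph{Step 1: $\sigma$ almost commutes with the noise.} We compute the entropy
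production, as in \cite{Spo}. In an eigenbasis of $\sigma$, with eigenvalues
$\lambda_i$,
\begin{align*}
-\Tr(\mathbb L\sigma\,\log\sigma)
&=\frac\gamma2\sum_{z,i,j}|(V_z)_{ij}|^2(\lambda_i-\lambda_j)(\log\lambda_i-\log\lambda_j)\\
&\ge2\gamma\sum_z\|[V_z,\sqrt\sigma]\|_{\rm HS}^2 .
\end{align*}
The last sum is therefore at most $C\eta_n^2$, where $\eta_n^2=(\log n)/L\to0$.

We have $V_z|x,y\rangle=(\delta_{zx}-\delta_{zy})|x,y\rangle$. The joint
eigenspaces of the $V_z$ are the lines spanned by $|x,y\rangle$ with $x\neq y$,
together with the span of all the $|x,x\rangle$. Let $\cR$ be the map that keeps
only the diagonal blocks of this decomposition. It is a contraction in trace norm.
The eigenvalues of the $V_z$ are integers, so
$\|\sqrt\sigma-\cR\sqrt\sigma\|_{\rm HS}\le C\eta_n$. It follows that
$\|\sigma-(\cR\sqrt\sigma)^2\|_{\Tr}\le C\eta_n$. Since $\cR$ fixes
$(\cR\sqrt\sigma)^2$, we obtain $\|\sigma-\cR\sigma\|_{\Tr}\le C\eta_n$.

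\emph{Step 2: $\cR\sigma$ almost commutes with the Hamiltonian.} As $\cR\sigma$
commutes with every $V_z$,
\begin{equation}\label{Hcomm}
\|[H,\cR\sigma]\|_{\Tr}=\|\mathbb L\cR\sigma\|_{\Tr}
\le\|\mathbb L\sigma\|_{\Tr}+C\|\sigma-\cR\sigma\|_{\Tr}\le C\eta_n .
\end{equation}
Write $\mu(x,y)=\langle x,y|\sigma|x,y\rangle$ and
$c(x,y)=\langle x,x|\sigma|y,y\rangle$. Fix a unit lattice vector $a$ and put
$x'=x+a$. From
\[
H|x,y\rangle=\sum_zh_{zx}|z,y\rangle-\sum_zh_{yz}|x,z\rangle
\]
we get
\[
\langle x',y|[H,\cR\sigma]|x,y\rangle=
\begin{cases}
h_{x'x}\big(\mu(x,y)-\mu(x',y)\big),&y\notin\{x,x'\},\\
h_{x'x}\big(c(x,x)-c(x',x)-\mu(x',x)\big),&y=x .
\end{cases}
\]
These entries lie in distinct rows and distinct columns. The sum of their absolute
values is therefore at most the trace norm. By \eqref{Hcomm} and \eqref{hyp},
\begin{align}
\sum_{x,\ y\notin\{x,x'\}}|\mu(x,y)-\mu(x',y)|&\le C\eta_n,\label{flat}\\
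\sum_x|c(x,x)-c(x',x)-\mu(x',x)|&\le C\eta_n,\label{diag}
\end{align}
where all the sites involved belong to $\Lambda_n$.

\emph{Step 3: spreading.} Given $k\neq0$, choose $a$ with $k\cdot a>0$. The pairs
$(y+k+ja,y)$ with $0\le j<\ell$ are distinct and off the diagonal. Their total
$\mu$-mass is at most $C$. The sites $y$ within distance $|k|+\ell$ of the boundary
contribute $O(1/n)$, because $\mu\le Cn^{-d}$. So \eqref{flat} gives
\[
\sum_y\mu(y+k,y)\le\frac C\ell+C\eta_n+\frac{C_{k,\ell}}n .
\]
Letting $n\to\infty$ and then $\ell\to\infty$ proves the first limit in
\eqref{oneb}. Finally,
\[
n^{-d}\lang|B_{xx}-B_{x'x'}|^2\rang\le[c(x,x)-c(x',x)]+[c(x',x')-c(x,x')].
\]
The second limit follows from the first and from \eqref{diag}, used for $a$ and
for $-a$.
\end{proof}

\subsection{$H^1$ bound on the diagonal}

\begin{lemma}\label{two}
For $\delta\in(0,1)$, with $C$ independent of $\eps$ and $\delta$,
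\[
\limsup_{n\to\infty}\ \sup_{|k|\le\delta n}
n^{-d}\sum_x\lang|B_{x+k,x+k}-B_{xx}|^2\rang\le C\big(\delta+\delta^2/\eps\big).
\]
\end{lemma}

\begin{proof}
We first show that $B_{xx}$ is close to its mean. Let $K$ be any matrix and put
$K_s=e^{s\cL_0}K$. For fixed $s$, the process $s'\mapsto\tr(B(s')K_{s-s'})$ is a
martingale. Its bracket has density $\gamma\sum_z|[K_{s-s'},B(s')]_{zz}|^2$. By
\eqref{CS} and \eqref{diss},
\[
\mathrm{Var}\,\tr(B(s)K)\le2\tr(K^*K).
\]
Take for $K$ the average of the $e_y$ over a cube of side $\ell$ that contains $x$
and is contained in $\Lambda_n$. Then the variance is at most $2\ell^{-d}$. By Lemma
\ref{one}, for fixed $\ell$, the mean square of $B_{xx}-\tr(BK)$ tends to zero
after averaging over $x$ and $s$. The sites near the boundary contribute $O(1/n)$.
Letting $n\to\infty$ and then $\ell\to\infty$ we obtain
\begin{equation}\label{var}
n^{-d}\sum_x\lang|B_{xx}-\bar B_{xx}|^2\rang\to0,\qquad
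\bar B(s):=\E B(s)=e^{s\cL_0^*}B(0).
\end{equation}

Next apply \eqref{diss} to $B(0)$ and to $\cL_0^*B(0)$. Together with Lemma
\ref{comm} this gives
\[
\int_0^\infty n^{-d}\sum_{\substack{x,y\in\Lambda_n\\|x-y|=1}}
|\bar B_{xx}(s)-\bar B_{yy}(s)|^2\dd s\le C .
\]
The sites within distance $\delta n$ of the boundary contribute $O(\delta)$ to the
sum in the lemma. Every other $x$ is joined to $x+k$ by a translate of one fixed
path, of length at most $d\delta n$, that stays in $\Lambda_n$. Hence the sum with
$\bar B$ in place of $B$ is at most $C\delta+C\delta^2n^2/L$. We conclude by
\eqref{var}.
\end{proof}

\subsection{Proof of Proposition \ref{loceq}}

Let $\mathcal E(B)$ denote either $n^{-d}\sum_x|B_{x+k,x}|^2$ or
$n^{-d}\sum_x|B_{x+k,x+k}-B_{xx}|^2$. In both cases
$\mathcal E(B)\le2\mathcal E(B')+C\|B-B'\|_2^2$, and $\mathcal E$ is bounded on words.
Up to an error $C\eps$ we may therefore replace
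$\int_0^{t_*}\E\,\mathcal E(M(n^2t))\dd t$ by
\[
\int_0^{t_*}\frac1L\int_0^L\E\,\mathcal E\big(M(n^2t+s)\big)\,\dd s\,\dd t .
\]
Condition on the past up to time $n^2t$. By Lemma \ref{freeze}, $M(n^2t+s)$ is
close to the evolution of $M(n^2t)$ in the isolated system, with an error that
vanishes as $n\to\infty$ and then $\eps\to0$. Lemma \ref{one} now proves the
proposition for $k\neq0$. Lemma \ref{two}, with $\delta\to0$ before $\eps\to0$,
gives
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{|k|\le\delta n}
\int_0^{t_*}n^{-d}\sum_x\E|M_{x+k,x+k}-M_{xx}|^2(n^2t)\,\dd t=0 .
\]

Let $\iota_\delta$ be a continuous, even probability density supported in the ball
of radius $\delta/2$. By the last limit we may replace $M_{[nu],[nu]}$ by
$\tau(M\iota_\delta(\cdot-u))$. By hypothesis this bounded random variable converges
to $(m(t,\cdot)*\iota_\delta)(u)$, where $m$ is extended by zero. That function
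tends to $m$ in $L^2$ as $\delta\to0$. This proves the case $k=0$.\qed

\section{Convergence of the moments}\label{sec:conv}

\subsection{It\^o's formula}

For deterministic matrices $K_1,\dots,K_p$ put
$\cN(K_1,\dots,K_p)=\tau(GK_1\cdots GK_p)$, and let $\nabla_zK=\ii[e_z,K]$.
Conjugating $G$ by a unitary has the same effect on $\cN$ as conjugating all the
$K_k$ by its inverse. Since $\frac12\sum_z\nabla_z^2=-Q$, we obtain
\begin{equation}\label{ito}
\begin{split}
\dd\cN={}&\Big[\sum_k\cN(\dots,\cL K_k,\dots)
+\gamma\sum_{k<l}\sum_z\cN(\dots,\nabla_zK_k,\dots,\nabla_zK_l,\dots)
+\mathcal B\Big]\dd t\\
&+\sqrt\gamma\sum_{k,z}\cN(\dots,\nabla_zK_k,\dots)\,\dd\beta_z .
\end{split}
\end{equation}
Here $\mathcal B$ is the sum of the $p$ terms obtained by replacing one factor $G$
in $\cN$ with $\Gamma\rho$.

\begin{proposition}\label{step}
Let $p\ge1$. Suppose that, for every $t\le t_*$, all the moments $\fm_t^n$ of order
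less than $p$ converge in probability to deterministic limits $\fm_t$. Define
$\fs_t$ from these limits. Then, for real $\vp_1,\dots,\vp_p\in\mathcal C_0$,
\begin{equation}\label{weak}
\begin{split}
\fm^n_t(\vp_1,\dots,\vp_p)={}&\fm^n_0(\vp_1,\dots,\vp_p)+R_n(t)\\
&+\int_0^t\Big[\sum_k\fm^n_s(\dots,\cD\vp_k,\dots)+\fs_s(\vp_1,\dots,\vp_p)\Big]\dd s,
\end{split}
\end{equation}
where $\E\sup_{t\le t_*}|R_n(t)|\to0$.
\end{proposition}

\begin{proof}
The limits inherit \eqref{L1} from the inequality
$|\tau(B\vp)|\le\|B\|\tau(|\vp|)$, so $\fs_t$ is well defined. Apply \eqref{ito} on
$[0,n^2t]$ with $K_k=K^{\vp_k}$.

By Proposition \ref{fd} and \eqref{LK}, the matrices $K_k$ and $n^2\cL K_k$ are
bounded in operator norm, and they converge in $\|\cdot\|_2$ to $\vp_k$ and
$\cD\vp_k$. This identifies $\cN$ and the first sum of the drift, uniformly in $G$.
By \eqref{CS} and \eqref{grad}, the bracket of the martingale is at most
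$Cn^{2-d}\sum_k\|QK_k\|_2^2\le Cn^{-d}$. So it is negligible by Doob's inequality.

\emph{The boundary term.} If $p\ge2$, then $\Gamma\rho$ stands between two of the
$K_k$. Hence
\[
n^2|\mathcal B|\le C\max_kn^2\|\Gamma^{1/2}K_k\|_2^2\to0 .
\]
If $p=1$, then with $K=K^\vp$,
\[
n^2\mathcal B=n^2\tau(\Gamma\rho K)=-\tau(\rho\,n^2\cL K)-\tau\big((nA\rho)(nQK)\big).
\]
By \eqref{grad} and \eqref{erg} this converges to
\[
-\int_\cO\rho\,\cD\vp\,\dd u
-\sum_{i,j}(J_j,\xi_i)\int_\cO\partial_j\rho\,\partial_i\vp\,\dd u=\fs(\vp).
\]
The last equality is an integration by parts, using \eqref{D}.

\emph{The second order term.} Fix $k<l$. Put $X=nQK_k$, $X'=nQK_l$ and
\[
M=GK_{k+1}\cdots K_{l-1}G,\qquad M'=GK_{l+1}\cdots K_{k-1}G .
\]
An empty string of $K$'s gives the single factor $G$. Expanding the two
commutators, we find that
$n^2\sum_z\cN(\dots,\nabla_zK_k,\dots,\nabla_zK_l,\dots)$ equals
\begin{equation}\label{four}
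\begin{split}
n^{-d}\sum_z\Big[&M'_{zz}(XMX')_{zz}+M_{zz}(X'M'X)_{zz}\\
&-(XM)_{zz}(X'M')_{zz}-(M'X)_{zz}(MX')_{zz}\Big].
\end{split}
\end{equation}
This is bounded by $4\|M\|\|M'\|\|X\|_2\|X'\|_2$. By \eqref{grad} we may therefore
replace $X$ and $X'$ by
\[
\sum_i\partial_i\vp_k\,\xi_i^{(\ell)}\quad\text{and}\quad
\sum_i\partial_i\vp_l\,\xi_i^{(\ell)},
\]
with an error that vanishes as $n\to\infty$ and then $\ell\to\infty$.

These are bounded band matrices. After the replacement \eqref{four} is Lipschitz in
$M$ and $M'$ for the norm $\|\cdot\|_2$, on sets bounded in operator norm. So we may
also replace each $K_j$ inside $M$ and $M'$ by $\vp_j$. Then $M$ and $M'$ are
multiples of words with fewer than $p$ factors $G$. By hypothesis their diagonals
converge weakly to
\[
m=m_t[\vp_{k+1},\dots,\vp_{l-1}],\qquad m'=m_t[\vp_{l+1},\dots,\vp_{k-1}].
\]

Only entries of $M$ and $M'$ within a fixed distance of $(z,z)$ occur in
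\eqref{four}. By Proposition \ref{loceq} we may replace them, in mean square over
space and time, by the entries of the scalar matrices $m$ and $m'$ evaluated at
$z/n$. The last two terms then vanish, since $X$ and $X'$ have zero diagonal. The
first two give $mm'(XX'+X'X)_{zz}$. By \eqref{erg} the bounded step function
$(XX'+X'X)_{zz}$ converges weakly to
\[
2\sum_{i,j}\partial_i\vp_k\,\partial_j\vp_l\,(\xi_i^{(\ell)},\xi_j^{(\ell)}).
\]
Multiplying by $\gamma$ and letting $\ell\to\infty$ we obtain the term $(k,l)$ of
\eqref{source}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use induction on $p$. Suppose that the moments of order less than $p$ converge.
Let each $\vp_k$ be a real Dirichlet eigenfunction of $-\cD$, and let $\nu>0$ be the
sum of the $p$ eigenvalues. These functions belong to $\mathcal C_0$. By
\eqref{weak}, $Y^n_t=\fm^n_t(\vp_1,\dots,\vp_p)$ satisfies
\begin{equation}\label{ode}
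Y^n_t=e^{-\nu t}Y^n_0+\int_0^te^{-\nu(t-s)}\fs_s(\vp_1,\dots,\vp_p)\,\dd s+o(1)
\end{equation}
in the mean. In case (i) this gives the convergence of $Y_t^n$ to a deterministic
limit. In case (ii) the source is constant in time and the law of $Y^n_t$ does not
depend on $t$. Thus $\limsup_n\E|Y^n_0-\fs/\nu|\le Ce^{-\nu t}$ for every $t$, and
$Y^n_0\to\fs/\nu$.

Linear combinations of eigenfunctions are dense in $L^1(\cO)$, and
\begin{equation}\label{L1n}
|\fm_t^n(\vp_1,\dots,\vp_p)|\le\tau(|\vp_k|)\prod_{l\ne k}\|\vp_l\|_\infty
\qquad\text{for every }k .
\end{equation}
Approximating one argument at a time, we extend the convergence to all continuous
test functions, and even to bounded Riemann integrable ones. This completes the
induction. The limit is a moment family, and by \eqref{weak} it solves
\eqref{hier}.

Any solution of \eqref{hier} satisfies \eqref{ode} without the error term. The
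source of order $p$ involves only moments of lower order. So uniqueness follows,
in both cases, from the same induction and \eqref{L1}.\qed

\section{The stationary state of the chain}\label{sec:chain}

\subsection{Proof of formula \eqref{DLS}}

We extend the $m[\cdots]$ to matrix valued arguments by matrix multiplication, as
in \eqref{gen}. Let $m_p$ be $m[\Phi,\dots,\Phi]$ with $p-1$ arguments, and put
$w=\sum_{p\ge1}(-1)^{p-1}m_p$. By cyclic invariance the derivative of $\cF$ is
\begin{equation}\label{dF}
\dd\cF(\Phi)\Psi=\int_0^1\tr(\Psi w)\,\dd u .
\end{equation}

Let $\Phi$ be smooth and vanish at $0$ and $1$. Apply the stationary version of
\eqref{hier} to $\Phi_{i_1i_2},\dots,\Phi_{i_pi_1}$ and sum over the indices. The
constant $D$ cancels. For $p\ge2$ we get
\[
p\int_0^1\tr(\Phi''m_p)\,\dd u
+p\sum_{j=1}^{p-1}\int_0^1\tr(\Phi'm_j\Phi'm_{p-j})\,\dd u=0,
\]
and for $p=1$ we get $\int_0^1\tr(\Phi''(m_1-u))\dd u=0$. Multiplying by
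$(-1)^{p-1}/p$ and summing gives
\begin{equation}\label{HJ}
\int_0^1\tr\big[\Phi''(w-u)-\Phi'w\Phi'w\big]\dd u=0 .
\end{equation}

There is at most one analytic $\cF$ with $\cF(0)=0$ that satisfies \eqref{dF}, with
$w\in L^\infty$ analytic in $\Phi$, and \eqref{HJ}. To see this, take the lowest
degree $p$ at which two solutions differ. Let $\Delta$ be the symmetric $p$-linear
form associated with their difference in that degree. Polarizing \eqref{HJ} gives
$\sum_k\Delta(\Phi_1,\dots,\Phi_k'',\dots,\Phi_p)=0$. So $\Delta$ vanishes when each
$\Phi_k$ is a constant matrix times some $\sin(\pi j_ku)$. By \eqref{dF} and
symmetry, $\Delta$ is $L^1$-continuous in each argument. Hence $\Delta=0$.

It remains to check that the right side of \eqref{DLS} has these properties. By the
implicit function theorem in $C^2$, problem \eqref{ODE} has a unique solution near
$f(u)=u$, and it is analytic in $\Phi$. Put
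\[
w=f(1+\Phi f)^{-1},\qquad b=(1+\Phi f)^{-1}\Phi .
\]
Then \eqref{ODE} reads $((f')^{-1})'=-b$. This is the Euler--Lagrange equation of
the integral in \eqref{DLS} with respect to $f$. Hence \eqref{dF} holds with this
$w$. Differentiation gives
\begin{align*}
w'+w\Phi'w&=(1+f\Phi)^{-1}f'(1+\Phi f)^{-1},\\
b'+bf'b&=(1+\Phi f)^{-1}\Phi'(1+f\Phi)^{-1}.
\end{align*}
Using $f''=f'bf'$ we conclude that
\[
\tr\big[\Phi'(w'+w\Phi'w)\big]=\tr\big[f'(b'+bf'b)\big]=\big(\tr f'b\big)' .
\]
When $\Phi$ vanishes at the endpoints, so do $b$ and $w-u$. An integration by parts
now gives \eqref{HJ}.\qed

\subsection{Proof of formula \eqref{loops}}

We use the following property of the operator valued $R$-transform, see
\cite[Chapter 9]{MS}. Let $Y$ be a small bounded matrix valued function on $[0,1]$.
Then the solution $z$ close to $1$ of $\int_0^1(z-Y(v))^{-1}\dd v=1$ is
\begin{equation}\label{R}
z=1+\sum_{j\ge1}\kappa_j(Y,\dots,Y).
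\end{equation}
Here $\kappa_j$ is the free cumulant with respect to the Lebesgue measure. It is
extended multilinearly to matrix valued functions by
$\kappa_j(a_1y_1,\dots,a_jy_j)=a_1\cdots a_j\,\kappa_j(y_1,\dots,y_j)$, for constant
matrices $a_i$ and scalar functions $y_i$.

Take $q=p$ and $\Phi=\sum_ks_k\vp_kE_{k,k+1}$, where the $E_{kl}$ are the matrix
units and $p+1$ is read as $1$. We compute power series in $s_1,\dots,s_p$ modulo
$s_1^2,\dots,s_p^2$, and write $\equiv$ for equality in this sense. The supports are
disjoint, so $\Phi(u)X\Phi(u)\equiv0$ for any $X$. Hence $b\equiv\Phi$ and
$\tr(\Phi w)\equiv\tr(\Phi f)$.

Put $Y(v)=-\int_0^1\Phi(u)1_{[0,u]}(v)\,\dd u$, so that $Y'=\Phi$ and $Y(1)=0$. Then
$f'\equiv(z-Y)^{-1}$ for a constant matrix $z$. The condition $\int_0^1f'=1$ shows
that $z$ is given by \eqref{R}. Integrating by parts,
\begin{align*}
\int_0^1\tr(\Phi w)\,\dd u&\equiv-\int_0^1\tr\big(Y(z-Y)^{-1}\big)\dd v
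\equiv-\tr(z-1)\\
&\equiv\sum_{j\ge1}(-1)^{j-1}\int_{[0,1]^j}
\tr\big(\Phi(u_1)\cdots\Phi(u_j)\big)\,g_j(u_1,\dots,u_j)\,\dd u_1\cdots\dd u_j .
\end{align*}
On the left, the coefficient of $s_1\cdots s_p$ is
$(-1)^{p-1}p\,\fm(\vp_1,\dots,\vp_p)$. On the right, since $g_p$ is cyclically
invariant, it is $(-1)^{p-1}p$ times the integral in \eqref{loops}. This ends the
proof of Theorem \ref{chain}.\qed

\subsection{Proof of Corollary \ref{cor}}

Theorem \ref{main} applies to the test function $1_I$, see the lines after
\eqref{L1n}. So $n^{-1}\tr F(G_I)$ converges when $F$ is a polynomial. Since
$0\le G_I\le1$, it converges for every continuous $F$, in particular for $F=s$.

The function $s(\lambda)+2\lambda^2$ is concave. Its trace therefore does not
decrease when $G_{I\cup I'}$ is replaced by $G_I\oplus G_{I'}$. This gives
\[
S(I)+S(I')-S(I\cup I')\ge2\big(\tr G_{I\cup I'}^2-\tr G_I^2-\tr G_{I'}^2\big)
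=4\tr(G1_IG1_{I'}).
\]
Now \eqref{MI} follows from \eqref{loops}, by approximating the two indicators from
inside.

Finally, take a constant scalar $\Phi=\phi$. The solution of \eqref{ODE} is given by
$1+\phi f(u)=(1+\phi)^u$. So the limiting spectral law $\varsigma$ satisfies
\[
\int_0^1\log(1+\phi\lambda)\,\varsigma(\dd\lambda)=\log\frac\phi{\log(1+\phi)} .
\]
Both sides extend analytically to $\mathbb C\setminus(-\infty,-1]$. Taking imaginary
parts at $\phi=-1/\lambda+\ii0$ gives
\[
\pi\,\varsigma((\lambda,1])=\pi-\arg\Big(\log\frac{1-\lambda}\lambda+\ii\pi\Big).
\]
Differentiating in $\lambda$ we obtain \eqref{spec}.\qed

\section{Concluding remarks}

For $q=1$ and $\Phi=e^\alpha-1$, formula \eqref{DLS} is the generating function of
the density in the classical open exclusion process, found by Derrida, Lebowitz
and Speer \cite{DLS}. Equation \eqref{HJ} is then the Hamilton--Jacobi equation of
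\cite{BDGJL}. The relation between that functional, the QSSEP and free cumulants is
due to \cite{BBBH}. We need the matrix version because a scalar $\Phi$ determines
only the symmetrized moments. It does not distinguish the different orders in which
a loop visits its points.

The results of Section \ref{sec:loc} use only the bounds \eqref{hyp}. Ergodicity of
the Hamiltonian enters through the correctors of Section \ref{sec:fd}, and it
affects the limit only through $D$. In particular, Theorem \ref{chain} applies to
the Anderson chain, which is an insulator when $\gamma=0$.

Our results concern loops summed against macroscopic test functions. We do not
prove the asymptotics of a loop at individual sites, nor that of the joint cumulants
of several loops, which are of smaller order. The estimates are also not uniform as
$\gamma\to0$. The case of static disorder without noise, in dimension three, remains
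open.

\end{document}
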